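\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbf Z}

\begin{document}
\title{Comparing binary linear forms with two product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a linear form $f(x,y)=ux+vy$ and a finite set $A$ of integers, write $f(A)=\{f(a,b):a,b\in A\}$. Nathanson, O'Bryant, Orosz, Ruzsa, and Silva proved that, for distinct normalized forms $f$ and $g$, each of the inequalities $|f(A)|<|g(A)|$ and $|f(A)|>|g(A)|$ holds for arbitrarily large sets $A$. We give a short proof by direct counting. One explicit construction covers all pairs of forms.
\end{abstract}

\maketitle

\section{Images of finite sets under binary linear forms}

Let $X$ and $Y$ be finite sets of integers, or of lattice points in $\Z^d$. For an integer $u$, put
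\[
u\ast X=\{ux:x\in X\}\qquad\text{and}\qquad X+Y=\{x+y:x\in X,\ y\in Y\}.
\]
The \emph{image} of $X$ under a binary linear form $f(x,y)=ux+vy$ with nonzero integer coefficients is
\[
f(X)=u\ast X+v\ast X.
\]
Its size does not change if the coefficients are interchanged or divided by a common factor, positive or negative. We may therefore take $f$ to be \emph{normalized}, which means that $u\geq|v|\geq1$ and $\gcd(u,v)=1$.

The images under $x+y$ and $x-y$ are the sumset and the difference set, and either can be the larger. The set $\{0,1,3\}$ has 6 sums and 7 differences, while $\{0,2,3,4,7,11,12,14\}$ has 26 sums and 25 differences. One can ask whether every pair of forms behaves in this way.

\begin{problem}\label{prob}
Given distinct normalized forms $f$ and $g$, are there arbitrarily large finite sets $A,B\subseteq\Z$ with $|f(A)|>|g(A)|$ and $|f(B)|<|g(B)|$?
\end{problem}

The main theorem of Nathanson, O'Bryant, Orosz, Ruzsa, and Silva~\cite{NOORS} says that there are. Their proof separates several families of pairs. The hard case is to make $f(A)$ smaller than $A+A$, and for this they use a local to global argument, exponential sums, and the Chebotarev density theorem.

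An elementary proof is contained in recent work of Kravitz~\cite[Theorem~1.2]{Kravitz}, who compares linear forms in any number of variables by extending a method of Haight~\cite{Haight} and Ruzsa~\cite{RuzsaMore}. Nathanson~\cite{Nathanson} had earlier applied that method to a class of pairs of forms, and Pebody~\cite{Pebody} has used it to order several images at once. For two binary forms, Kravitz's argument chooses a first family of primes, and then a second family with new primes for every pair of distinct residues modulo the product of the first. A set of residues is defined one prime at a time, so that one form takes all values and each value of the other vanishes modulo some prime. This set is then lifted to $\Z$.

We shall solve Problem~\ref{prob} with no primes, no construction in stages, and no division into cases. The set is the union of the two Cartesian products in~\eqref{XY} below, and the comparison of its images comes down to the inequality $15\cdot25<20\cdot20$. The argument is specific to binary forms, and it quotes no earlier result.

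The separate ingredients are familiar. Lattice simplices were used by Hennecart, Robert, and Yudin~\cite{HRY} to produce sets with few sums and many differences. Cartesian powers and their encoding by digits are standard, and appear in~\cite[Theorem~1]{NOORS}. Long intervals along different coordinate axes are a common device in examples of sumsets (cf.\ Ruzsa~\cite{RuzsaBook}). The sets in~\cite{RuzsaMore,Kravitz} are also unions, with one piece for each variable of the form that is to have the large image. What we add is the choice of the two pieces: they contain the same simplices, dilated by the coefficients of $f$ in opposite orders.

\section{From lattice points to integers}

It is convenient to work in $\Z^d$, because sums of dilates of Cartesian products can be computed one factor at a time:
\begin{equation}\label{product}
a\ast(X_1\times X_2)+b\ast(Y_1\times Y_2)
=(a\ast X_1+b\ast Y_1)\times(a\ast X_2+b\ast Y_2).
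\end{equation}
The following standard observation brings us back to $\Z$.

\begin{lemma}\label{digits}
Let $f$ and $g$ be binary linear forms with integer coefficients. For every finite set $E\subseteq\Z^d$ there is a set $A\subseteq\Z$ with
\[
|A|=|E|,\qquad |f(A)|=|f(E)|,\qquad |g(A)|=|g(E)|.
\]
\end{lemma}

\begin{proof}
Choose an integer $M$ such that all coordinates of all points of $F=E\cup f(E)\cup g(E)$ have absolute value less than $M/2$. An expansion in base $M$ with such digits is unique, so the map
\[
\pi(x_1,\ldots,x_d)=x_1+x_2M+\cdots+x_dM^{d-1}
\]
is injective on $F$. Take $A=\pi(E)$. Since $\pi$ is linear, $f(A)=\pi(f(E))$ and $g(A)=\pi(g(E))$.
\end{proof}

\section{A union of two product sets}

We first need a set whose sums of dilates detect whether the two coefficients are equal.

\begin{lemma}\label{simplex}
Let $S=\{e_1,\ldots,e_5\}$ be the standard basis of $\Z^5$, and let $T=S^n\subseteq\Z^{5n}$ be its $n$th Cartesian power. For nonzero integers $a$ and $b$,
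\begin{align*}
|a\ast T+b\ast T|&=15^n &&\text{if } a=b,\\
20^n\leq|a\ast T+b\ast T|&\leq25^n &&\text{if } a\neq b.
\end{align*}
\end{lemma}

\begin{proof}
By~\eqref{product}, we may assume that $n=1$. There are 25 expressions $ae_i+be_j$. If $a=b$, their values correspond to the 15 unordered pairs of indices, with repetition allowed. If $a\neq b$, the 20 expressions with $i\neq j$ have distinct values, because $i$ is the position of the coordinate $a$ and $j$ is the position of the coordinate $b$.
\end{proof}

\begin{theorem}\label{count}
Let $f(x,y)=ux+vy$ and $g(x,y)=rx+sy$ be distinct normalized forms, and let $h=u+|v|$. For every $n\geq1$ there is a set $A\subseteq\Z$ with
\[
|A|=2h\cdot50^n,\qquad |f(A)|\leq4h^2\cdot1500^n,\qquad |g(A)|\geq h^2\cdot1600^n.
\]
\end{theorem}

\begin{proof}
Let $N=2^nh$ and $I=\{1,\ldots,N\}$, and let $T$ be as in Lemma~\ref{simplex}. In $\Z^{10n+2}$ we define $E=X\cup Y$, where
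\begin{equation}\label{XY}
\begin{aligned}
X&=I\times\{0\}\times(v\ast T)\times(u\ast T),\\
Y&=\{0\}\times I\times(u\ast T)\times(v\ast T).
\end{aligned}
\end{equation}
The two pieces are disjoint, so $|E|=2N\cdot25^n=2h\cdot50^n$. For nonzero integers $a$ and $b$, identity~\eqref{product} gives
\begin{equation}\label{cross}
|a\ast X+b\ast Y|=N^2\cdot|(av)\ast T+(bu)\ast T|\cdot|(au)\ast T+(bv)\ast T|.
\end{equation}

We begin with $g$. The fractions $v/u$ and $s/r$ are in lowest terms with positive denominators, so they are distinct numbers in $[-1,1]$. In particular, their product is not 1. Thus $rv\neq su$ and $ru\neq sv$. By~\eqref{cross} and Lemma~\ref{simplex},
\[
|g(E)|\geq|r\ast X+s\ast Y|\geq N^2\cdot20^n\cdot20^n=h^2\cdot1600^n.
\]

For $f$, we write
\[
f(E)=(u\ast X+v\ast Y)\cup(v\ast X+u\ast Y)\cup f(X)\cup f(Y).
\]
When $(a,b)$ is $(u,v)$ or $(v,u)$, one of the last two factors in~\eqref{cross} has both coefficients equal to $uv$. Hence each of the first two sets has size at most
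\[
N^2\cdot15^n\cdot25^n=h^2\cdot1500^n.
\]
The set $f(I)$ lies in an interval of length $h(N-1)$, so $|f(I)|\leq hN$. By~\eqref{product}, each of $f(X)$ and $f(Y)$ has size at most
\[
hN\cdot25^n\cdot25^n=h^2\cdot1250^n.
\]
Therefore $|f(E)|\leq4h^2\cdot1500^n$, and Lemma~\ref{digits} provides the set $A$.
\end{proof}

This solves Problem~\ref{prob}.

\begin{theorem}[Nathanson, O'Bryant, Orosz, Ruzsa, and Silva]
If $f$ and $g$ are distinct normalized binary linear forms, then there are arbitrarily large finite sets $A,B\subseteq\Z$ with
\[
|f(A)|>|g(A)|\qquad\text{and}\qquad|f(B)|<|g(B)|.
\]
\end{theorem}

\begin{proof}
For every $n$, Theorem~\ref{count} gives a set $B$ with $|B|>50^n$ and
\[
\frac{|g(B)|}{|f(B)|}\geq\frac14\left(\frac{16}{15}\right)^n.
\]
The right side exceeds 1 for $n\geq22$, and tends to infinity. Interchanging $f$ and $g$ gives $A$.
\end{proof}

The same sets give a power saving whose exponent does not depend on the forms. Indeed, $1500<1600^{0.992}$, so the set in Theorem~\ref{count} satisfies $|f(A)|<|g(A)|^{0.992}$ for all sufficiently large $n$.

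\end{document}
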